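\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\R{\mathfrak R}
\def\B{\mathfrak B}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fm{\mathfrak m}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\pagestyle{plain}

\title{A short proof of the fundamental theorems for arc spaces: special linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linshaw and Song found generators, relations and a standard monomial basis for the invariants of $SL_h(K[[t]])$ on any number of vector and covector arcs, in every characteristic. We give a short, self-contained proof of their theorem. Each straightening relation says that a product of two generating series vanishes to a prescribed order along a diagonal. This condition survives multiplication of a row by $t$, and as a result a single argument about two factors replaces the long induction in the original proof.
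\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of any characteristic and integers $h\geq 1$, $p,q\geq 0$. The group $SL_h(K)$ acts on the space $V$ of $p$ vectors and $q$ covectors in dimension $h$. We write a point of $V$ as a pair $(a,b)$ of matrices of sizes $p\times h$ and $q\times h$, so that the action is $(a,b)\mapsto (ag,\,b(g^{-1})^T)$.

The first fundamental theorem for this action says that $K[V]^{SL_h(K)}$ is generated by the entries of $ab^T$ and the $h\times h$ minors of $a$ and of $b$. The second fundamental theorem lists the relations among these generators. Both go back to Weyl \cite{W} over $\mathbb C$. They were extended to all characteristics by de Concini and Procesi \cite{DCP} and by Lakshmibai and Shukla \cite{LSh}, respectively.

\subsection{Standard monomial theory}
The characteristic-free proofs rest on a basis consisting of ordered products of minors; see \cite{LR}. One way to establish such a basis originates with Hodge \cite{H}. One treats a whole family of Schubert-type subvarieties at once, and removes the factors of a product one at a time, passing to a smaller subvariety at each step. We follow this pattern.

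\subsection{Arc spaces}
The $K$-points of the arc spaces $J_\infty(V)$ and $J_\infty(SL_h(K))$ are obtained by allowing the matrices $a,b,g$ to have entries in $K[[t]]$. For a series $f(t)$ we denote the coefficient of $t^k$ by $f^{(k)}$. Thus
$$K[J_\infty(V)]=K[a^{(k)}_{ul},b^{(k)}_{vl}\mid 1\leq u\leq p,\ 1\leq v\leq q,\ 1\leq l\leq h,\ k\geq 0].$$
Put $X(t)=a(t)b(t)^T$. Let $Y_{u_1,\dots,u_h}(t)$ and $Z_{v_1,\dots,v_h}(t)$ be the determinants formed from the indicated rows of $a(t)$ and of $b(t)$. The coefficients $X^{(k)},Y^{(k)},Z^{(k)}$ are the normalized derivatives $\bar\partial^kX^{(0)},\bar\partial^kY^{(0)},\bar\partial^kZ^{(0)}$ of \cite{LS3}.

\subsection{Invariant theory for arc spaces}
We prove the following theorem of Linshaw and Song.

\begin{thm}[\cite{LS3}]\label{thm:main}
The ring $K[J_\infty(V)]^{J_\infty(SL_h(K))}$ has the following description.
\begin{enumerate}
\item It is generated by the elements $X^{(k)}_{uv}$, $Y^{(k)}_{u_1,\dots,u_h}$, $Z^{(k)}_{v_1,\dots,v_h}$ with $k\geq 0$, $u_1<\dots<u_h$ and $v_1<\dots<v_h$.
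\item Regard $Y$ and $Z$ as alternating in their indices. The ideal of relations is generated by the coefficients of the series
\begin{equation}\label{eqn:rel1}
\det\big(X_{u_iv_j}(t)\big)_{1\leq i,j\leq h}-Y_{u_1,\dots,u_h}(t)\,Z_{v_1,\dots,v_h}(t),
\end{equation}
\begin{equation}\label{eqn:rel2}
\begin{split}
&\sum_{i=0}^h(-1)^iX_{u_iv}(t)\,Y_{u_0,\dots,\widehat{u_i},\dots,u_h}(t),\\
&\sum_{i=0}^h(-1)^iX_{uv_i}(t)\,Z_{v_0,\dots,\widehat{v_i},\dots,v_h}(t),
\end{split}
\end{equation}
together with the elements
\begin{equation}\label{eqn:rel3}
\sum_{k=0}^n\binom kl\sum_\sigma\sign(\sigma)\,
Y^{(k)}_{u_{\sigma(1)},\dots,u_{\sigma(h)}}
Y^{(n-k)}_{u_{\sigma(h+1)},\dots,u_{\sigma(h+i)},u'_{i+1},\dots,u'_h}
\end{equation}
for $n\geq 0$ and $0\leq l<i\leq h$, and the same elements with $Z$ in place of $Y$. Here $\sigma$ runs over the permutations of $1,\dots,h+i$ that increase on $1,\dots,h$ and on $h+1,\dots,h+i$.
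\item The standard monomials of Definition \ref{def:standard} form a basis.
\end{enumerate}
\end{thm}

In \cite{LS3} the inner sum of \eqref{eqn:rel3} is written as a sum over all permutations, divided by $h!\,i!$. The basis in (3) is the one constructed there.

Several special cases have other proofs. Linshaw, Schwarz and Song \cite{LSS} treated small $p$ and $q$ over $\mathbb C$. For $q=0$, Sottile and Sturmfels \cite{SS} found a straightening law for the coefficients of maximal minors, and \eqref{eqn:rel3} are the semi-infinite Pl\"ucker relations of Feigin and Makedonskyi \cite{FM}. Makedonskyi \cite{M} simplified the proof that these relations are complete, in characteristic zero. Two recent papers solve neighboring problems, also in characteristic zero. Nichols \cite{N} treats special orthogonal arcs by means of fusion products, and Xu and Zuo \cite{XZ} treat jets of determinantal varieties by means of nilpotent orbit closures. The only proof of the full Theorem \ref{thm:main} known to us is the original one. It imports the straightening lemmas of \cite{LS1} and adds an induction with four cases and many subcases, because standardness is not a condition on adjacent factors alone.

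Our proof quotes no result from these papers. It depends on two observations. First, after anticommuting variables are introduced, all the relations between two minors take one form: a product vanishes to a given order along a diagonal (Lemma \ref{lem:diagonal}). Second, this form is preserved when rows are multiplied by $t$, which amounts to rotating the indices cyclically. After a suitable rotation, all that matters about the earlier factors of a monomial is one divisibility by a power of $t$ (Lemma \ref{lem:cut}). Straightening then comes down to the fact that a series divisible by $s^n$, $t^m$ and $(s-t)^g$ has no terms of degree less than $n+m+g$.

The other ingredients are borrowed. The generators, their ordering, the largest lifts and the standard monomials are those of \cite{LS1,LS3}, and Lemma \ref{lem:diagonal} repackages the straightening relations found there. The localization in Section \ref{sec:application} follows \cite{DCP,LS3}. Coding an index and a power of $t$ by one integer appears in \cite{SS}, and reading relations as divisibility conditions is in the spirit of \cite{FM,M}. Exterior algebra is a classical source of shuffle identities; compare \cite{DRS}. Our successive bounds play the part of the minimal defining chains of standard monomial theory, whose semi-infinite form is developed in \cite{KNS}. The greedy rule that computes them is a circular version of the parking rule of \cite{KW}.

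Section \ref{sec:standard} defines the standard monomials and states the straightening lemma, Lemma \ref{lem:key}. From it we derive the basis in Section \ref{sec:basis} and Theorem \ref{thm:main} in Section \ref{sec:application}. Section \ref{sec:properties} chooses the rotation, and Section \ref{sec:key} proves the straightening lemma.

\section{Standard monomials}\label{sec:standard}

\subsection{Two rings}
Let $\B=K[J_\infty(V)]$. Let $\R$ be the $K$-algebra presented by the symbols in Theorem \ref{thm:main}(1) and the relations in Theorem \ref{thm:main}(2). We grade these rings by giving the coefficients of $a,b$ degree $1$, those of $X$ degree $2$, and those of $Y,Z$ degree $h$. Outside Section \ref{sec:application}, $K$ may be any integral domain, for instance $\mathbb Z$.

There is a finer grading, which counts the occurrences of each row index of $a$ and of $b$. The relations are homogeneous for it, and the group action preserves it. Decreasing $p$ or $q$ amounts to keeping the components of degree zero in the omitted indices, and the standard monomials that avoid those indices. We may therefore assume that $p,q\geq h$.

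\subsection{Generators and ordering}
Let $\Omega$ be the disjoint union of a \emph{left side} $\{1,\dots,p\}$ and a \emph{right side} $\{1,\dots,q\}$. We write a subset of $\Omega$ as $U=I\sqcup J$, with $I$ on the left and $J$ on the right, and call $(|I|,|J|)$ its \emph{shape}. Only the following shapes will occur, and we order them as shown:
$$(h,0)\prec(0,h)\prec(h-1,h-1)\prec\dots\prec(1,1).$$
According to the shape, let $\Delta_U(t)\in\R[[t]]$ be $Y_I(t)$, $Z_J(t)$, or the minor $\det X_{IJ}(t)$, with indices in increasing order. From now on a \emph{generator} is one of the symbols $\Delta_U^{(n)}$, and $n$ is its \emph{weight}. These generate $\R$; for $h=1$ this uses \eqref{eqn:rel1}.

We order the generators by shape, then by weight, and then lexicographically by the word that lists $I$ and then $J$, each in decreasing order. This is a well-ordering $\prec$. For a fixed shape and weight, replacing some indices by smaller ones gives a smaller generator.

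\subsection{Straightening relations}
Let $A$ be a commutative ring with given series $X_{uv},Y_I,Z_J\in A[[t]]$. We work in the exterior algebra over $A[[s,t]]$ on variables $\xi_u,\xi'_u$, $u\in\Omega$. Let $\xi_U$ be the product of the $\xi_u$, $u\in U$, in increasing order with the left side first. The \emph{diagonal ideal} is
$$\fm=(s-t,\ \delta_u\mid u\in\Omega),\qquad \delta_u=\xi'_u-\xi_u.$$
For an element $F=F(s,\xi)$ we put $F'=F(t,\xi')$, so that $F'-F\in\fm$. For a shape $\lambda$ and a right index $v$, define
$$F_\lambda=\sum_{U\text{ of shape }\lambda}\Delta_U(s)\,\xi_U,\qquad
\chi_v=\sum_{u\text{ left}}X_{uv}(s)\,\xi_u.$$

\begin{lemma}\label{lem:relations}
Let $F=F_{(h,0)}$. The relations \eqref{eqn:rel2} and \eqref{eqn:rel3} for $Y$ hold in $A$ if and only if $F\chi_v=0$ for all $v$ and $FF'\in\fm^h$. The analogous statement holds for $Z$. All the relations hold in $\B$, so there is a natural homomorphism $\R\to\B$.
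\end{lemma}

\begin{proof}
The coefficients of $F\chi_v$ are, up to sign, the first series in \eqref{eqn:rel2}. Expand $FF'$ in the variables $\xi$ and $\delta$. The coefficient of $\xi_{u_1}\cdots\xi_{u_{h+i}}\delta_{u'_{i+1}}\cdots\delta_{u'_h}$ is
$$G(s,t)=\sum_\sigma\sign(\sigma)\,Y_{u_{\sigma(1)},\dots,u_{\sigma(h)}}(s)\,
Y_{u_{\sigma(h+1)},\dots,u_{\sigma(h+i)},u'_{i+1},\dots,u'_h}(t).$$
(This sum is identically zero if two of the $u$'s or two of the $u'$'s coincide.) Hence $FF'\in\fm^h$ if and only if each such $G$ is divisible by $(s-t)^i$. The coefficient of $\epsilon^lt^{n-l}$ in $G(t+\epsilon,t)$ is \eqref{eqn:rel3}, which proves the equivalence.

In $\B$ we have $F=\alpha_1\cdots\alpha_h$, where $\alpha_l=\sum_ua_{ul}(s)\xi_u$. So $F\alpha_l=0$ for all $l$. As $\chi_v=\sum_lb_{vl}(s)\alpha_l$, this gives $F\chi_v=0$. It also gives
$$FF'=F(\alpha'_1-\alpha_1)\cdots(\alpha'_h-\alpha_h)\in\fm^h.$$
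The same argument applies to $Z$, and \eqref{eqn:rel1} is the multiplicativity of the determinant.
\end{proof}

For shapes $\lambda=(\lambda_1,\lambda_2)$ and $\mu=(\mu_1,\mu_2)$, put
$$N(\lambda,\mu)=\min(\lambda_1,\mu_1)+\min(\lambda_2,\mu_2).$$

\begin{lemma}\label{lem:diagonal}
Let $\lambda\preceq\mu$ be shapes, and let $A$ be a quotient of $\R$ in which all generators of shape preceding $\lambda$ vanish. Then $F_\lambda F'_\mu\in\fm^{N(\lambda,\mu)}$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=(h,0)$. The case $\mu=\lambda$ is Lemma \ref{lem:relations}, and $N(\lambda,\mu)=0$ for $\mu=(0,h)$. If $\mu=(j,j)$, then $F'_\mu$ is the sum of the products $\chi'_{v_1}\cdots\chi'_{v_j}\xi'_J$ over $J=\{v_1<\dots<v_j\}$, and
$$F_\lambda\chi'_{v_1}\cdots\chi'_{v_j}=F_\lambda(\chi'_{v_1}-\chi_{v_1})\cdots(\chi'_{v_j}-\chi_{v_j})\in\fm^j.$$
The case $\lambda=(0,h)$ is symmetric.

It remains to treat $\lambda=(r,r)$ and $\mu=(j,j)$ with $j\leq r$. The minors of $X(t)$ of size $r+1$ vanish over $A$; when $r+1=h$ this follows from \eqref{eqn:rel1}. Hence so do all larger minors. We compute first over the polynomial ring $\mathbb Z[X^{(k)}_{uv}]$, and write $z^{[k]}=z^k/k!$. If $z$ is a sum of commuting elements of square zero, then $z^{[k]}$ is their $k$th elementary symmetric function. Apply this to
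$$\omega=\sum_v\chi_v\xi_v,\qquad \omega-\omega'=\sum_v(\chi_v-\chi'_v)\xi_v-\sum_v\chi'_v\delta_v.$$
We find that $\omega^{[k]}=\pm\sum_{|I|=|J|=k}\det X_{IJ}(s)\,\xi_{I\sqcup J}$ and that $(\omega-\omega')^{[k]}\in\fm^k$. So for $0\leq i\leq r-j$,
$$\sum_{k=0}^{r+j}\binom ki\,\omega^{[r+j-k]}(-\omega')^{[k]}=(\omega-\omega')^{[r+j-i]}(-\omega')^{[i]}\in\fm^{2j}.$$
The polynomial $\pi(k)=(j+1-k)(j+2-k)\cdots(r-k)/(r-j)!$ is integer-valued of degree $r-j$, so it is an integer combination of these $\binom ki$. Therefore
$$\sum_{k=0}^{r+j}\pi(k)\,\omega^{[r+j-k]}(-\omega')^{[k]}\in\fm^{2j}.$$
Now pass to $A$. The terms with $k<j$ or $k>r$ vanish because they involve minors of size greater than $r$. We have $\pi(k)=0$ for $j<k\leq r$, and $\pi(j)=1$. What remains is $\pm F_\lambda F'_\mu$.
\end{proof}

\subsection{Lifts and bounds}
Write a positive integer as $e=u+pk$ with $1\leq u\leq p$. We call $u$ its \emph{residue} and $k$ its \emph{level}, and put $a_{e,l}=a^{(k)}_{ul}$. On the right side we do the same with $q$ and $b$ in place of $p$ and $a$. A \emph{lift} of $\Delta^{(n)}_{I\sqcup J}$ is a tuple of positive integers
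$$(e;f)=(e_1,\dots,e_{|I|};f_1,\dots,f_{|J|})$$
such that the residues of $e$ are the elements of $I$ in some order, the residues of $f$ are the elements of $J$ in some order, and all the levels add up to $n$.

A \emph{bound} is a tuple $E=(c;d)=(c_1,\dots,c_h;d_1,\dots,d_h)$ with entries in $\{1,2,\dots,\infty\}$, such that $c$ and $d$ are weakly increasing. A lift is \emph{above} $E$ if $e_l\geq c_l$ and $f_l\geq d_l$ for each of its entries. A generator is \emph{above} $E$ if one of its lifts is. Let $\fa_E$ be the ideal of $\R$ generated by the generators that are not above $E$, and let
$$\B_E=\B/(a_{e,l},\,b_{f,l}\mid 1\leq l\leq h,\ e<c_l,\ f<d_l).$$
This is a polynomial ring over $K$, hence a domain.

\begin{lemma}\label{lem:vanish}
A generator has nonzero image in $\B_E$ if and only if it is above $E$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the image in $\B$ of a generator of shape $(r,r)$ is a signed sum of the distinct monomials $\prod_ia_{e_i,l_i}b_{f_i,l_i}$, taken over all lifts $(e;f)$ and all $l_1<\dots<l_r$. If such a monomial survives in $\B_E$, then $e_i\geq c_{l_i}\geq c_i$ and $f_i\geq d_{l_i}\geq d_i$. Conversely, a lift above $E$ gives a surviving monomial with $l_i=i$. For the shapes $(h,0)$ and $(0,h)$ the argument is the same, with $l_i=i$ and only one kind of variable.
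\end{proof}

Let $I$ be a set of $r$ left indices, and suppose that $c_1,\dots,c_r$ are finite. The \emph{greedy sequence} $e_1,\dots,e_r$ of $(c,I)$ is defined by the following rule: $e_l$ is the least integer $\geq c_l$ whose residue lies in $I$ and differs from the residues of $e_1,\dots,e_{l-1}$. The sequence is increasing, since $e_{l+1}$ was also a candidate at step $l$. Greedy sequences on the right side are defined in the same way.

A generator has finitely many lifts. We order them lexicographically by the word $e_{|I|}\cdots e_1f_{|J|}\cdots f_1$, whose first entry we call the \emph{head}.

\begin{lemma}\label{lem:greedy}
Let $\Delta^{(n)}_{I\sqcup J}$ be above $E=(c;d)$. Its largest lift above $E$ is obtained from the greedy sequences of $(c,I)$ and $(d,J)$ by adding a nonnegative integer to the level of the head.
\end{lemma}

\begin{proof}
Let $(e;f)$ be this lift. Suppose that an entry $e_l$ other than the head violates the greedy rule. Then there is an integer $z$ with $c_l\leq z<e_l$ and $z\equiv e_i\pmod p$ for some $i\geq l$. If $i>l$, replace $(e_l,e_i)$ by $(z,\,e_i+e_l-z)$. If $i=l$, replace $e_l$ by $z$ and transfer the lost level to the head. Either change gives a larger lift above $E$, which is impossible. The same holds for $f_l$. Finally, the head has the only residue left on its side, so it differs from the greedy choice only by having a possibly higher level.
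\end{proof}

\subsection{Standard monomials}
Let $D$ be a generator above $E$, and let $(e;f)$ be its largest lift above $E$. Define $E*D$ by overwriting the initial entries of $c$ with $e$ and those of $d$ with $f$, and then setting
\begin{itemize}
\item $c_h=\infty$, if $D$ has shape $(0,h)$;
\item $c_l=d_l=\infty$ for all $l>r$, if $D$ has shape $(r,r)$.
\end{itemize}
By Lemma \ref{lem:greedy}, $E*D$ is again a bound. It is entrywise at least $E$, so $\B_{E*D}$ is a quotient of $\B_E$.

\begin{lemma}\label{lem:smallest}
$D$ is the smallest generator above $E*D$.
\end{lemma}

\begin{proof}
The lift $(e;f)$ shows that $D$ is above $E*D$, and the infinite entries exclude all earlier shapes. Let $C$ have the shape of $D$ and a lift that is entrywise at least $(e;f)$. The weight of $C$ is then at least that of $D$. If the weights agree, then corresponding entries have equal levels, so the residues for $C$ are entrywise at least those for $D$. Thus $C\succeq D$.
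\end{proof}

\begin{defn}\label{def:standard}
The empty product is \emph{$E$-standard}. An ordered product $D_1D_2\cdots D_k$ of generators is \emph{$E$-standard} if $D_1$ is above $E$ and $D_2\cdots D_k$ is $(E*D_1)$-standard. A \emph{standard monomial} is an $E_0$-standard product, where $E_0=(1,\dots,1;1,\dots,1)$.
\end{defn}

This is the definition of \cite{LS3}, with the pair $(u,k)$ used there written as a single integer. Let $\fb_D$ be the ideal of $\R$ generated by all generators $C\prec D$. The next statement is the only straightening law we need. Its proof occupies Sections \ref{sec:properties} and \ref{sec:key}.

\begin{lemma}\label{lem:key}
If $D$ is above $E$, then $D\,\fa_{E*D}\subseteq\fa_E+\fb_D$.
\end{lemma}

\section{A basis}\label{sec:basis}

We prove spanning and independence for all bounds at once.

\begin{thm}\label{thm:basis}
For every bound $E$, the $E$-standard products form a $K$-basis of $\R/\fa_E$, and the kernel of $\R\to\B_E$ is $\fa_E$.
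\end{thm}

\begin{proof}
By Lemma \ref{lem:vanish}, $\fa_E$ lies in the kernel. So it suffices to show that the $E$-standard products span $\R/\fa_E$ and have linearly independent images in $\B_E$. We use induction on the degree $k$, the case $k=0$ being clear.

For $k>0$, the degree $k$ part of $\R$ is spanned by products $D\phi$, with $D$ a generator and $\phi$ homogeneous of lower degree. Suppose that one of them is not in the span of the $E$-standard products modulo $\fa_E$, and choose it with $D$ minimal. Then $D$ is above $E$. By induction, $\phi$ is a combination of $(E*D)$-standard products modulo $\fa_{E*D}$. By Lemma \ref{lem:key}, $D\phi$ is a combination of $E$-standard products modulo $\fa_E+\fb_D$. But the degree $k$ part of $\fb_D$ lies in the required span, by the minimality of $D$. This is a contradiction.

Next, suppose that there is a nontrivial linear relation in $\B_E$ among $E$-standard products of degree $k$. Let $D$ be the largest first factor that occurs in it, and map the relation to $\B_{E*D}$. By Lemmas \ref{lem:vanish} and \ref{lem:smallest}, the other first factors become zero and $D$ does not. Cancelling $D$ in this domain leaves a nontrivial relation among $(E*D)$-standard products of lower degree, contrary to the induction hypothesis.
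\end{proof}

\begin{remark}
For $E=(1,\dots,1,\infty;1,\dots,1,\infty)$, the ring $\R/\fa_E$ is the quotient of $K[X^{(k)}_{uv}]$ by the coefficients of the $h\times h$ minors. So Theorem \ref{thm:basis} also contains the second fundamental theorem for arcs of $GL_{h-1}$, proved in \cite{LS1}.
\end{remark}

\section{Application to invariants}\label{sec:application}

Every generator is above $E_0$, so $\fa_{E_0}=0$ and $\B_{E_0}=\B$. By Theorem \ref{thm:basis}, the standard monomials form a basis of $\R$, and $\R\to\B$ is injective. We identify $\R$ with its image. Let $\Gamma=Y^{(0)}_{1,\dots,h}$.

\begin{lemma}\label{lem:divide}
$\R\cap\Gamma\B=\Gamma\R$.
\end{lemma}

\begin{proof}
Take $E=(1,\dots,1,h+1;1,\dots,1)$. This bound restricts only the shape $(h,0)$. The largest possible last entry in a lift of $Y_I^{(n)}$ is $\max I+pn$, which exceeds $h$ unless $Y_I^{(n)}=\Gamma$. Hence $\fa_E=\Gamma\R$. In particular $\Gamma\B$ maps to zero in $\B_E$, and Theorem \ref{thm:basis} gives $\R\cap\Gamma\B\subseteq\Gamma\R$.
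\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The elements of $\R$ are invariant, so it remains only to show that each invariant $\phi\in\B$ lies in $\R$. Let $a_0$ be the matrix formed by the first $h$ rows of $a=a(t)$. Its determinant $y=Y_{1,\dots,h}(t)$ is a unit of $\R[\Gamma^{-1}][[t]]$. Put $\tau=\diag(y,1,\dots,1)$ and $g=a_0^{-1}\tau$, so that $\det g=1$. Then
$$\phi(a,b)=\phi\big(ag,\,b(g^{-1})^T\big)=\phi\big(aa_0^{-1}\tau,\ ba_0^T\tau^{-1}\big).$$
This holds at every $K$-point with $\Gamma\neq0$, and hence in $\B[\Gamma^{-1}]$. By Cramer's rule the nonzero entries of $aa_0^{-1}$ have the form $\pm Y_I(t)/y$. The entries of $ba_0^T$ are entries of $X(t)$. Therefore $\Gamma^k\phi\in\R$ for some $k\geq0$. If $k>0$, Lemma \ref{lem:divide} gives $\Gamma^{k-1}\phi\in\R$. Repeating this step, we obtain $\phi\in\R$.
\end{proof}

\section{Some properties of lifts}\label{sec:properties}

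\subsection{Rotating the indices}
We state the facts in this subsection for the left side. They hold on the right with $q$ in place of $p$. For integers $e$ and $x$, put
$$\br{e}_x=\lceil(e-x)/p\rceil.$$
For a tuple or a set of integers, $\br{\,\cdot\,}_x$ denotes the sum over its members. For $x\leq y\leq x+p$, let $S(x,y)\subseteq\{1,\dots,p\}$ be the set of residues of the integers in $(x,y]$. The following are immediate.
\begin{enumerate}[(i)]
\item If a tuple $e$ has distinct residues forming the set $I$, and total level $k$, then $\br{e}_x=k+\br{I}_x$.
\item For integers $c\leq e$, the difference $\br{e}_x-\br{c}_x$ is the number of integers in $[c,e)$ congruent to $x$ modulo $p$.
\item For an integer $e$, the difference $\br{e}_x-\br{e}_y$ is $1$ if the residue of $e$ lies in $S(x,y)$, and $0$ otherwise.
\end{enumerate}
Write $c_{\leq j}=(c_1,\dots,c_j)$. Let $\nu_c(I)$ be the total level of the greedy sequence of $(c,I)$.

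\begin{lemma}\label{lem:parking}
Let $e_1,\dots,e_r$ be the greedy sequence of $(c,I)$.
\begin{enumerate}
\item There is an integer $y$ with $\nu_c(I)=\br{c_{\leq r}}_y-\br{I}_y$.
\item For $0\leq j<r$ and any integer $y$, there is an integer $x\in(y-p,y]$ such that $\br{e_{\leq j}}_x=\br{c_{\leq j}}_x$ and every element of $I\cap S(x,y)$ is the residue of one of $e_1,\dots,e_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r>0$. Say that step $l$ \emph{passes} $x$ if $[c_l,e_l)$ contains an integer congruent to $x$. By the greedy rule, a step can pass an element of $I$ only if an earlier step has already taken that residue. In particular no step passes $e_r$. So (1) holds with $y=e_r$, by (i) and (ii).

For (2), let $x\leq y$ be the largest integer passed by none of the first $j$ steps. Since no step passes $e_r$, we have $x>y-p$. The equality follows from (ii). Each integer in $(x,y]$ is passed by one of the first $j$ steps, which gives the last assertion.
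\end{proof}

\subsection{The choice of rotation}
For a function $w$ on $\Omega$ and a subset $M\subseteq\Omega$, write $w(M)=\sum_{u\in M}w(u)$.

\begin{lemma}\label{lem:cut}
Let $D=\Delta_U^{(n)}$ and $D'=\Delta_{U'}^{(n')}$ be generators above $E$, of shapes $\lambda\preceq\mu$. Suppose that $D'$ is not above $E*D$. Then there are a subset $S\subseteq\Omega$, a function $w:\Omega\to\{0,1\}$ and an integer $m\geq0$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item If $u\in S$ and $v\notin S$ lie on the same side, then either $w(u)>w(v)$, or $w(u)=w(v)$ and $u<v$.
\item If $M$ has shape $\mu$ and $k+w(M)<m$, then $\Delta_M^{(k)}\in\fa_E+\fb_D$.
\item $n'+w(U')<m+N(\lambda,\mu)-|U\cap S|-|U'\setminus S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=(c;d)$, $E*D=(c^*;d^*)$, $U=I\sqcup J$ and $U'=I'\sqcup J'$. We describe the construction on the left side; the right side is treated identically. Let $r=|I|$ and $j=|I'|$. By the list of shapes and Lemma \ref{lem:greedy}, we are in one of three situations.
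\begin{enumerate}
\item $\lambda=\mu$. Then $j=r$, and the residues of $c^*_{\leq j}$ form the set $I$.
\item $\lambda\neq\mu$ and $r>0$. Then $j<r$, and $c^*_{\leq j}$ is an initial part of the greedy sequence of $(c,I)$.
\item $\lambda\neq\mu$ and $r=0$. Then $c^*_{\leq j}=c_{\leq j}$.
\end{enumerate}
In each of them $c^*_{\leq j}$ is finite; in (3) this is because $D'$ is above $E$. By Lemma \ref{lem:parking}(1), choose $y$ with
$$\nu_{c^*}(I')=\br{c^*_{\leq j}}_y-\br{I'}_y.$$
Choose $x\in[y-p,y]$ to be a multiple of $p$ in (1), the integer given by Lemma \ref{lem:parking}(2) in (2), and $y-p$ in (3). Shifting $x$ and $y$ by the same multiple of $p$, we may assume that $0\leq x<p$. On the left side define
$$S=S(x,y),\qquad w(u)=\br{u}_x,\qquad m_L=\br{c^*_{\leq j}}_x\geq0.$$
Let $m=m_L+m_R$, where $m_R$ is the corresponding number on the right.

The function $w$ equals $1$ on $x+1,\dots,p$ and $0$ on $1,\dots,x$. The set $S(x,y)$ is an initial segment of the list $x+1,\dots,p,1,\dots,x$. This proves (a).

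If $\lambda=\mu$, then $w$ is identically $1$, and (i) gives $m=n+w(U)=n+w(M)$. The inequality in (b) then says that $k<n$, so $\Delta_M^{(k)}\prec D$. If $\lambda\neq\mu$, then $m_L=\br{c_{\leq j}}_x$, and likewise on the right. By (i) and (ii), a lift of $\Delta_M^{(k)}$ above $E$ would force $k+w(M)\geq m$. This proves (b).

For (c), let $\kappa$ be the number of entries of $c^*_{\leq j}$ with residue in $S$. By (iii),
$$\nu_{c^*}(I')+w(I')=m_L-\kappa+|I'\cap S|=m_L+(j-\kappa)-|I'\setminus S|.$$
In (1) and (2) we have $\kappa=|I\cap S|$ and $j\leq r$. In (3) we have $\kappa=j$ and $I=\emptyset$. So in every case
$$j-\kappa=\min(r,j)-|I\cap S|.$$
Adding the two sides gives
$$\nu_{c^*}(I')+\nu_{d^*}(J')+w(U')=m+N(\lambda,\mu)-|U\cap S|-|U'\setminus S|.$$
Finally, $n'<\nu_{c^*}(I')+\nu_{d^*}(J')$. Otherwise the two greedy sequences, with the surplus level added to one entry, would form a lift of $D'$ above $E*D$.
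\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Let $D=\Delta_U^{(n)}$ be above $E$, and let $D'=\Delta_{U'}^{(n')}$ be a generator that is not above $E*D$. We must show that $DD'=0$ in $A=\R/(\fa_E+\fb_D)$. We may assume that $D'$ is above $E$ and that the shapes $\lambda$ of $D$ and $\mu$ of $D'$ satisfy $\lambda\preceq\mu$, since otherwise $D'=0$ in $A$. Take $S,w,m$ from Lemma \ref{lem:cut}, and put
$$n_0=n+w(U),\qquad g=\max\big(0,\ N(\lambda,\mu)-|U\cap S|-|U'\setminus S|\big).$$

By Lemma \ref{lem:diagonal}, $F_\lambda F'_\mu\in\fm^{N(\lambda,\mu)}$ over $A$. We perform three operations on this element.
\begin{enumerate}
\item Apply the odd derivations $\partial/\partial\xi_u$ for $u\in U\cap S$ and $\partial/\partial\xi'_u$ for $u\in U'\setminus S$. By the Leibniz rule each of them maps $\fm^k$ into $\fm^{k-1}$, so the result lies in $\fm^g$.
\item Substitute $\xi_u\mapsto s^{w(u)}\xi_u$ and $\xi'_u\mapsto t^{w(u)}\xi_u$. This homomorphism of $A[[s,t]]$-algebras maps $\fm$ into the ideal $(s-t)$.
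\item Take the coefficient of $\xi_P$, where $P=(U\setminus S)\cup(U'\cap S)$, and multiply it by $s^{w(U\cap S)}t^{w(U'\setminus S)}$.
\end{enumerate}
We obtain a series
\begin{equation}\label{eqn:psi}
\Psi=\sum_{(M,M')}\pm\,s^{w(M)}\Delta_M(s)\;t^{w(M')}\Delta_{M'}(t)\ \in\ (s-t)^gA[[s,t]].
\end{equation}
The sum runs over the sets $M\supseteq U\cap S$ of shape $\lambda$ and $M'\supseteq U'\setminus S$ of shape $\mu$ for which $P$ is the disjoint union of $M\setminus(U\cap S)$ and $M'\setminus(U'\setminus S)$. Exactly one term has $M=U$, and in that term $M'=U'$.

Every other $M$ arises from $U$ by replacing some indices outside $S$ with indices in $S$ on the same side. By (a), either $w(M)>w(U)$, or $w(M)=w(U)$ and each replacement lowers the index. In both cases $\Delta_M^{(k)}\prec D$ whenever $k+w(M)\leq n_0$. Also $\Delta_U^{(k)}\prec D$ for $k<n$. All these generators vanish in $A$, so
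\begin{equation}\label{eqn:lead}
\Psi\equiv\pm\,s^{n_0}D\;t^{w(U')}\Delta_{U'}(t)\pmod{s^{n_0+1}}.
\end{equation}
In particular $s^{n_0}$ divides $\Psi$. By (b), $t^m$ divides every term of \eqref{eqn:psi}.

Write $\Psi=(s-t)^g\Psi_1$. Over any ring, multiplication by $s-t$ changes neither the lowest power of $s$ nor the lowest power of $t$ that occurs in a series. Hence $s^{n_0}t^m$ divides $\Psi_1$, and $\Psi$ has no terms of total degree less than $n_0+m+g$. By (c), the monomial $s^{n_0}t^{n'+w(U')}$ has degree less than $n_0+m+g$. By \eqref{eqn:lead}, its coefficient in $\Psi$ is $\pm DD'$. Therefore $DD'=0$ in $A$. \qed

\begin{remark}
Here is a small instance of the argument. Let $h=2$, $p=3$, $E=(3,3;1,1)$ and $D=Y_{12}^{(2)}$, so that $E*D=(4,5;1,1)$. The generator $D'=X_{31}^{(0)}$ is above $E$ but not above $E*D$. On the left we get $S=\{3\}$ and $w=(0,0,1)$, so the third row is multiplied by $t$. Up to sign,
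$$\Psi=t\,Y_{12}(s)X_{31}(t)-s\,Y_{13}(s)X_{21}(t)+s\,Y_{23}(s)X_{11}(t).$$
Over $A$ this series is divisible by $s^2$, by $t$ and by $s-t$. So its coefficient of $s^2t$, which is $DD'$, vanishes.
\end{remark}

\end{document}
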